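\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Oblique boundary value problems: a short proof]{Oblique boundary value problems for augmented Hessian equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J66, 35J25, 35J70, 35D40}
\keywords{Augmented Hessian equations, oblique boundary conditions, degenerate ellipticity, boundary regularity, comparison principle}

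\begin{abstract}
We give a short proof of the theorem of Jiang and Trudinger on existence, uniqueness and local boundary regularity for possibly degenerate augmented Hessian equations with semilinear oblique boundary conditions. The interior, tangential and oblique second derivative bounds all come from one weighted maximum principle. The argument also removes the restriction $\Gamma\subset\mathcal P_{n-1}$ on the admissible cone.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Jiang and Trudinger \cite{JT3}, building on \cite{JT1,JT2}, solved oblique boundary value problems for augmented Hessian equations in domains with no geometric restriction. They showed that the solution is regular up to the boundary wherever a natural convexity condition holds. Our purpose is to prove their theorem more simply. The problem is
\begin{align}
\cF[u]&:=F(M[u])=B(\cdot,u,Du)\quad\text{in }\Omega,\qquad M[u]:=D^2u-A(\cdot,u,Du),\label{eq}\\
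\cG[u]&:=G(\cdot,u,Du)=\beta\cdot Du-\varphi(\cdot,u)=0\quad\text{on }\partial\Omega.\label{bc}
\end{align}
Here $\Omega\subset\R^n$ is a bounded domain with unit inner normal $\nu$, and $\cG$ is oblique: $\beta\cdot\nu>0$. The function $B(x,z,p)$ is scalar, and $A(x,z,p)$ takes values in the space $\Sy$ of symmetric matrices, where we write $r\cdot s=\tr(rs)$.

The function $F$ is continuous on an open convex cone $\Gamma\ne\Sy$ with vertex $0$ which contains the positive definite matrices. Put $F'(r;s)=\liminf_{t\to0}(F(r+ts)-F(r))/t$ and $\mathscr T(r)=F'(r;I)$. We keep the labels of \cite{JT3} for the following conditions.
\begin{description}
\item[F1] $F'(r;s)>0$ for all $r\in\Gamma$ and all nonzero $s\ge0$.
\item[F1$^-$] $F$ is nondecreasing and $\mathscr T>0$.
\item[F2] $F$ is concave.
\item[F3] $F(\Gamma)=(0,\infty)$, and $F$ tends to $0$ at each point of $\partial\Gamma$.
\item[F5($\infty$)] For each $b>0$, $\mathscr T$ has a positive lower bound on $\{F>b\}$.
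\item[F5$^+$(0)] For each $b>0$, $\mathscr T(r)\to\infty$ as $|r|\to\infty$ in $\{F<b\}$.
\end{description}
We set $F=0$ on $\partial\Gamma$ and $F=-\infty$ outside $\bar\Gamma$.

The matrix $A$ is \emph{uniformly regular} if
\begin{equation}\label{reg}
D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge\lambda_0|\xi|^2|\eta|^2-2\kappa(\xi\cdot\eta)^2\qquad(\xi,\eta\in\R^n),
\end{equation}
with positive constants $\lambda_0,\kappa$ depending only on a bound for $|z|$. This is a uniform version of the condition of Ma, Trudinger and Wang \cite{MTW}. We also use the growth conditions
\begin{equation}\label{growth}
|D_{x,z}A|+|D_{x,z}B|\le C(1+|p|^2),\qquad |D_pA|+|D_pB|\le C(1+|p|),
\end{equation}
where again $C$ depends only on a bound for $|z|$.

Let $d$ be a defining function, $\Omega=\{d>0\}$, equal to the signed distance near $\partial\Omega$. Put $\Pi=I-\nu\otimes\nu$ and $K_A=\Pi(D_pA\cdot\nu-D^2d)\Pi$. The boundary is \emph{uniformly $(\Gamma,A,G)$-convex at $x_0$ with respect to $u$} if, for each $p$ with $G(x_0,u(x_0),p)\ge0$, there is $\mu_0>0$ such that
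\begin{equation}\label{convex}
K_A(x_0,u(x_0),p)+\mu_0\,\nu\otimes\nu\in\Gamma.
\end{equation}

The boundary condition is taken in the viscosity sense, as in \cite{CIL} and \cite[Section 4]{JT3}. Thus $u\in C^0(\bar\Omega)$ is a \emph{viscosity subsolution (supersolution)} if, whenever $\phi\in C^2$ touches $u$ locally from above (below) at $x\in\bar\Omega$, either $\cF[\phi]\ge(\le)\,B(\cdot,\phi,D\phi)$ at $x$, or $x\in\partial\Omega$ and $\cG[\phi](x)\ge(\le)\,0$. For functions in the local space $C^{1,1}(\Omega)$, the interior inequalities are equivalent to the same inequalities almost everywhere, by Bony's maximum principle \cite{Li}. An \emph{admissible solution} in $C^{1,1}(\Omega)\cap C^{0,1}(\bar\Omega)$ satisfies $M[u]\in\bar\Gamma$ and \eqref{eq} almost everywhere, and \eqref{bc} in the viscosity sense. A \emph{strict subsolution} $\underline u\in C^{1,1}(\bar\Omega)$ satisfies $\cG[\underline u]\ge0$ and $\operatorname{ess\,inf}(\cF[\underline u]-B(\cdot,\underline u,D\underline u))>0$.

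Two further assumptions are used in \cite[Section 3]{JT3} without being listed in the theorem there, and we make them explicit. First, $\Gamma$ is taken there to lie in $\{\tr r>0\}$. We assume only that
\begin{equation}\label{half}
a_*\cdot r\ge0\ \text{ on }\Gamma,\quad\text{for some positive definite $a_*$ with $\tr a_*=1$.}
\end{equation}
Second, the strict increase in $z$ of one of $A,B,\varphi$ is used there to produce a supersolution by adding a large constant. It must therefore be read as including
\begin{equation}\label{infty}
\text{one of $\lambda_{\min}(A)$, $B$, $\varphi$ tends pointwise to $+\infty$ as $z\to+\infty$.}
\end{equation}
Remark \ref{examples} shows that assertion (i) below is false if either assumption is omitted.

\begin{Theorem}\label{main}
Let $F$ satisfy F1$^-$, F2, F3 and \eqref{half}. Let $\partial\Omega\in C^{2,1}$, and let $\cG$ be oblique with $\beta\in C^{1,1}(\partial\Omega)$ and $\varphi\in C^{1,1}(\partial\Omega\times\R)$. Let $A,B\in C^2(\bar\Omega\times\R\times\R^n)$ satisfy \eqref{reg}, \eqref{growth} and $B\ge0$. Suppose that $A,B,\varphi$ are nondecreasing in $z$ and satisfy \eqref{infty}, and that $C^{1,1}(\bar\Omega)$ contains a strict subsolution $\underline u$ of \eqref{eq}--\eqref{bc} and a supersolution $\bar u$ of \eqref{eq}. Suppose finally that either {\rm(a)} $B$ is independent of $p$, or {\rm(b)} $B$ is convex in $p$ and F5$^+$(0), F5($\infty$) hold.
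\begin{itemize}
\item[(i)] Problem \eqref{eq}--\eqref{bc} has an admissible solution $u\in C^{1,1}(\Omega)\cap C^{0,1}(\bar\Omega)$.
\item[(ii)] It is unique if $A$ is strictly increasing in $z$, or if $\varphi$ is strictly increasing in $z$ and $A,B$ are independent of $z$.
\item[(iii)] If $\partial\Omega$ is uniformly $(\Gamma,A,G)$-convex at $x_0$ with respect to $u$, then $x_0$ has a neighbourhood $\mathcal N$ such that $u\in C^{1,1}(\Omega\cup(\mathcal N\cap\bar\Omega))$.
\item[(iv)] If in addition F1 holds and $B>0$, then $u\in C^{2,\alpha}(\Omega\cup(\mathcal N\cap\bar\Omega))$ with $\alpha>0$.
\end{itemize}
\end{Theorem}

\begin{remark}
This is \cite[Theorem 1.1]{JT3}, except that (iii) and (iv) are proved there only when $\Gamma$ lies in the cone $\mathcal P_{n-1}$ of matrices for which every sum of $n-1$ eigenvalues is positive. Condition \eqref{half} is automatic in that case, and also under F1 (Lemma \ref{normal}).
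\end{remark}

\begin{remark}
As in \cite{JT3}, the exponent in (iv) comes from the Evans--Krylov estimate, so it may depend on the compact subset considered. If $F\in C^1$, then $u\in W^{3,q}_{\rm loc}(\Omega)$ for all finite $q$ by \cite[Lemma 17.16]{GT}, and one exponent serves throughout.
\end{remark}

The main simplification is in the boundary second derivative estimate. In \cite{JT3}, the tangential derivatives are estimated with a cut-off function adapted to $\beta$, and the oblique derivative by a separate barrier argument in the region $\{\cG[u]>0\}$. These bounds are then combined with the interior estimate of \cite{JT1} on a chain of nested balls. The recent paper \cite{HJ}, on a uniformly elliptic variant, also treats the directions separately. We take a single maximum over tangential and oblique directions. At the maximum point a third derivative of $u$ must be large and negative. This contradicts the differentiated boundary condition if the direction is tangential, and the differentiated equation if it is oblique.

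Several of the ideas have earlier sources. The use of the differentiated equation to control a third normal derivative appears in S.~Chen \cite{Ch}, for Neumann problems with umbilic boundary; see also \cite{JLL}. The extension of a maximizing tangent vector as a constant vector follows \cite{LT,LTU,JT3}. Lemmas \ref{gradient} and \ref{weight} are versions of estimates in \cite{JT1}. Our normalization of $F$ is a form of the canonical operator of Krylov \cite{Kr} and Harvey and Lawson \cite{HL}. For uniqueness we take a convex combination with a strict subsolution, a device familiar from Hamilton--Jacobi equations \cite{Is}. Applied to $e^{\kappa u}$, it replaces the computations with the exponential barrier of \cite{JT2,JT3}.

Section \ref{S2} contains the derivative estimates for smooth solutions. In Section \ref{S3} we normalize and regularize the equation and prove existence. In Section \ref{S4} we prove the comparison principles and complete the proof of Theorem \ref{main}. No result of \cite{JT1,JT2,JT3} is used. Apart from linear theory, we quote only the Evans--Krylov estimate for uniformly elliptic equations (Lemma \ref{EK}) and the Crandall--Ishii lemma.

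\section{Derivative estimates}\label{S2}

All data in this section are smooth. We allow any smooth defining function $d$ and put $\nu=Dd$ on $\bar\Omega$, so $\nu$ need not have unit length. The functions $\beta,\varphi$ are defined for $x\in\bar\Omega$ and normalized by
\[
\beta\cdot\nu=1\quad\text{on }\partial\Omega.
\]
We assume \eqref{reg} and \eqref{growth}, that $A,B$ are nondecreasing in $z$, and that $B$ is convex in $p$. Let $\Lambda(r,b)$ be a smooth concave function on $\Sy\times\R$, and let $u\in C^\infty(\bar\Omega)$ solve
\begin{equation}\label{smooth}
\Lambda[u]:=\Lambda\big(M[u],B(\cdot,u,Du)\big)=0\ \text{ in }\Omega,\qquad\cG[u]=0\ \text{ on }\partial\Omega.
\end{equation}
Suppose that $a=\Lambda_r$ and $\theta=-\Lambda_b$, evaluated along $u$, satisfy
\begin{equation}\label{structure}
a\ge0,\quad\tr a=1,\quad0\le\theta\le C_0,\quad-C_0\le a\cdot M[u]\le\theta B+C_0,\quad a_*\cdot M[u]\ge0.
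\end{equation}
We write $a(\xi,\eta)=a^{ij}\xi_i\eta_j$, and $|\cdot|_k$ for $C^k$ norms. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $n$, $a_*$, $C_0$, the constants in \eqref{reg} and \eqref{growth}, and bounds for $\operatorname{diam}\Omega$, $|u|_0$, $|d|_3$, $|\beta|_2$ and the $C^2$ norms of $A,B,\varphi$ on bounded sets.

At each point, freeze $a,\theta$ and put
\[
H(x,z,p)=a\cdot A(x,z,p)+\theta B(x,z,p),\qquad\cL=a^{ij}D_{ij}-H_p\cdot D.
\]
Then $H_z\ge0$. Diagonalizing $a$ in \eqref{reg} gives
\begin{equation}\label{Hpp}
H_{pp}(\xi,\xi)+2\kappa\,a(\xi,\xi)\ge\lambda_0|\xi|^2.
\end{equation}
Let $P=1+|Du|$ and $\cE=a^{ij}u_{ik}u_{jk}$. By \eqref{growth} and \eqref{structure}, $\cL u=O(P^2)$. Differentiating the equation gives $\cL u_k=H_{x_k}+H_zu_k$. Hence, by the product rule and the Cauchy--Schwarz inequality, any scalar or vector function $V=S(x)Du+g(x,u)$, with $S,g$ bounded in $C^2$, satisfies
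\begin{equation}\label{LV}
\cL V=H_zV+O(P^2+\sqrt\cE).
\end{equation}
This applies to $w:=\cG[u]$. Since $w=0$ on $\partial\Omega$, we have $w=fd$ with $f$ smooth, and
\begin{equation}\label{w}
Dw=f\nu,\qquad f=\beta\cdot Dw,\qquad D^2w=fD^2d+\nu\otimes Df+Df\otimes\nu\qquad\text{on }\partial\Omega.
\end{equation}

\begin{Lemma}\label{gradient}
We have $|Du|\le C$ in $\Omega$.
\end{Lemma}

\begin{proof}
Let $V=(Du-w\nu,w)\in\R^{n+1}$ and $Q=1+|V|^2$. The corresponding matrix $S$ satisfies $|S\xi|\ge c|\xi|$. So $cP^2\le Q\le CP^2$ and $a^{ij}V_i\cdot V_j\ge c\cE-CP^2$. Since $H_z\ge0$, \eqref{LV} yields
\[
\cL Q\ge c\cE-CP(P^2+\sqrt\cE)\ge-CP^3.
\]
On $\partial\Omega$, \eqref{w} gives $\beta\cdot DQ=2Du\cdot(D^2u\,\beta-Dw)=O(P^2)$.

By \eqref{structure}, \eqref{Hpp} and Taylor's formula for $H$ between $p=Du$ and $p=0$,
\[
\cL u\le C_0+H-H_p\cdot Du\le C-\tfrac12\lambda_0|Du|^2+\kappa\,a(Du,Du).
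\]
Therefore $\cL e^{-\kappa u}\ge cP^2-C$.

Consider $\Phi=\log Q+\psi$, where $\psi=Nd+te^{-\kappa u}$ and $0<t<1$. Fix $N$, independently of $t$, so that $\beta\cdot D\Phi>0$ on $\partial\Omega$. Then $\Phi$ attains its maximum in $\Omega$, and there
\[
0\ge\cL\Phi=\frac{\cL Q}{Q}-a(D\psi,D\psi)+\cL\psi\ge(ct-Ct^2)P^2-CP.
\]
For a small fixed $t$ this bounds $P$ at the maximum point, and hence bounds $\Phi$ everywhere.
\end{proof}

The coefficients of $\cL$ are now bounded. Put $W=D^2u+\kappa Du\otimes Du$ and $W_{\xi\eta}=W\xi\cdot\eta$.

\begin{Lemma}\label{weight}
For every constant vector $\xi$ and every $\zeta\in C^2(\bar\Omega)$,
\[
\max_{\bar\Omega}\zeta^2W_{\xi\xi}\le\max\Big\{\max_{\partial\Omega}\zeta^2W_{\xi\xi},\ C|\zeta|_2^2\,|\xi|^2\Big\}.
\]
\end{Lemma}

\begin{proof}
Take $|\xi|=1$. Differentiating the equation twice and using the concavity of $\Lambda$, we get
\[
\cL u_{\xi\xi}\ge H_{pp}(Du_\xi,Du_\xi)-C(1+|Du_\xi|).
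\]
Also $\cL(u_\xi^2)\ge2a(Du_\xi,Du_\xi)-C$. By \eqref{Hpp}, the function $v=W_{\xi\xi}$ therefore satisfies $\cL v\ge cv^2-C$. At a positive interior maximum of $\zeta^2v$ we have $\zeta Dv=-2vD\zeta$, and so
\[
0\ge\cL(\zeta^2v)=\zeta^2\cL v+\big(2\zeta\cL\zeta-6a(D\zeta,D\zeta)\big)v\ge c\zeta^2v^2-C|\zeta|_2^2(1+v).
\]
Multiplying by $\zeta^2$ gives $\zeta^2v\le C|\zeta|_2^2$.
\end{proof}

\begin{Theorem}\label{second}
Let $\rho=\chi^2$, where $\chi\in C^2(\R^n)$ and $0\le\chi\le1$. Suppose that, for some $\mu>0$,
\begin{equation}\label{Ld}
\cL d\le\mu\,a(\nu,\nu)-\mu^{-1}\quad\text{on }\partial\Omega\cap\{\rho>0\}.
\end{equation}
Then $(\rho+d)^2|D^2u|\le C$ in $\Omega$, where $C$ depends also on $\mu$ and $|\chi|_2$. In particular, taking $\rho=0$, we always have $d^2|D^2u|\le C$.
\end{Theorem}

\begin{proof}
Let $\delta\in(0,1)$ be a small constant, to be fixed at the end. Constants in this proof do not depend on $\delta$ unless indicated. Let $m$ be the least number $\ge1/\delta$ such that
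\begin{equation}\label{m}
\rho^2W_{\beta\beta}\le m,\qquad\rho^2W_{\tau\tau}\le\delta m|\tau|^2\quad\text{on $\partial\Omega$, for all tangent vectors $\tau$.}
\end{equation}

\emph{Step 1: reduction to a bound for $m$.} The second derivatives of $u$ cancel in $q:=W\beta-Dw$, so $|q|\le C$ and $|Dq|\le C(1+|D^2u|)$. Given a vector $\xi$, put $\sigma=\xi\cdot\nu$ and $\tau=\xi-\sigma\beta$. On $\partial\Omega$ the vector $\tau$ is tangent, and $W_{\tau\beta}=\tau\cdot q$ by \eqref{w}. Thus
\begin{equation}\label{split}
\rho^2W_{\xi\xi}\le m(\delta|\tau|^2+\sigma^2)+2\sigma\,\tau\cdot\rho^2q\quad\text{on }\partial\Omega.
\end{equation}
Since $\delta m\ge1$, it follows that
\begin{equation}\label{upper}
\rho^2D^2u\le\rho^2W\le Cm(\delta I+\nu\otimes\nu)\quad\text{on }\partial\Omega.
\end{equation}
Lemma \ref{weight} with $\zeta=\rho+d$, together with $a_*\cdot D^2u\ge-C$, now gives
\begin{equation}\label{global}
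(\rho+d)^2|D^2u|\le Cm\quad\text{in }\bar\Omega.
\end{equation}
It remains to bound $m$. We suppose that $m$ exceeds a large constant depending on $\delta$, and show that this is impossible for small $\delta$.

\emph{Step 2: third derivatives at the maximum.} Equality holds in \eqref{m} at some $y\in\partial\Omega$ with $\rho(y)>0$, either for a unit tangent vector $\xi$ or for $\xi=\beta(y)$. Keep $\xi$ constant, and regard $\sigma,\tau$ as functions on $\bar\Omega$. In both cases $\sigma\tau$ vanishes at $y$. By \eqref{global}, $\rho^2q$ has Lipschitz constant at most $Cm$. Hence \eqref{split} gives $\rho^2W_{\xi\xi}\le m\psi$ on $\partial\Omega$, with equality at $y$, where
\[
\psi=\delta|\tau|^2+\sigma^2+\frac2m\,\sigma\,\tau\cdot(\rho^2q)(y)+C|x-y|^2.
\]
Here $|\psi|_2\le C$ and $\psi(y)\in\{\delta,1\}$, and $\psi\ge c\delta$ on $\bar\Omega$ because $m$ is large. Apply Lemma \ref{weight} with
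\[
\zeta=(\rho+\delta^{-2}d)\,\psi^{-1/2}.
\]
Since $|\zeta|_2\le C(\delta)$ and $m$ is large, the maximum of $\zeta^2W_{\xi\xi}$ over $\bar\Omega$ equals $m$ and is attained at $y$.

From now on we work at $y$. Put $K=m/\rho^2\ge1/\delta$, so that $W_{\xi\xi}=K\psi$ and $|D^2u|+|f|\le CK$. For some $t\ge0$ we have $D\log(\zeta^2W_{\xi\xi})=-t\nu$, that is,
\[
K^{-1}DW_{\xi\xi}=-\psi\Big(t+\frac2{\delta^2\rho}\Big)\nu-\frac{2\psi D\rho}{\rho}+D\psi.
\]
As $|D\rho|\le C\sqrt\rho$ and $DW_{\xi\xi}=Du_{\xi\xi}+O(K)$, we obtain
\begin{equation}\label{third}
K^{-1}Du_{\xi\xi}=-T\nu+O(\rho^{-1/2}),\qquad T\ge\frac2{\delta\rho}.
\end{equation}
On the other hand, the definition of $w$ and \eqref{w} give
\begin{equation}\label{third2}
\beta^ku_{ijk}=w_{ij}+O(K)=\nu_if_j+f_i\nu_j+O(K).
\end{equation}

\emph{Step 3: the contradiction.} If $\xi$ is tangent, \eqref{third2} gives $\beta\cdot Du_{\xi\xi}=O(K)$. Then $T\le C\rho^{-1/2}$ by \eqref{third}, so $1\le C\delta$. This is false for small $\delta$.

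Now let $\xi=\beta(y)$. Then $f=W_{\beta\beta}-\beta\cdot q=K+O(1)$, and \eqref{third2} gives $Du_{\xi\xi}=Df+(\beta\cdot Df)\nu+O(K)$. Insert this in \eqref{third}. The scalar product with $\beta$ gives $2K^{-1}\beta\cdot Df=-T+O(\rho^{-1/2})$, and therefore
\[
2K^{-1}Df=-T\nu+O(\rho^{-1/2}).
\]
Put $\omega=a(\nu,\nu)^{1/2}\le C$. By \eqref{w} and \eqref{Ld},
\begin{equation}\label{Lw}
K^{-1}\cL w=K^{-1}\big(f\cL d+2a(\nu,Df)\big)\le-\mu^{-1}+C\delta+\frac{C\omega}{\sqrt\rho}-\frac{2\omega^2}{\delta\rho}.
\end{equation}

To bound $\cL w$ from below, use \eqref{upper} to write $D^2u=Y-X$, where $Y=CK(\delta I+\nu\otimes\nu)$ and $0\le X,Y\le C'KI$. Since $a\cdot D^2u\ge-C$, we have $a\cdot X\le a\cdot Y+C$. Hence
\[
\cE\le2a\cdot(X^2+Y^2)\le CK\,a\cdot(X+Y)\le CK^2(\delta+\omega^2).
\]
By \eqref{LV}, $K^{-1}\cL w\ge-C(\sqrt\delta+\omega)$. Comparing with \eqref{Lw} and maximizing over $\omega/\sqrt\rho$, we find
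\[
\mu^{-1}\le C\sqrt\delta+\frac{C\omega}{\sqrt\rho}-\frac{2\omega^2}{\delta\rho}\le C\sqrt\delta.
\]
This too is false for small $\delta$. Fixing such a $\delta$, we conclude that $m\le C$.
\end{proof}

\section{Existence}\label{S3}

We return to the hypotheses of Theorem \ref{main}, with $d\in C^{2,1}(\R^n)$ and $\nu=Dd$. Dividing $\cG$ by $\beta\cdot\nu$, we assume that $\beta\cdot\nu=1$ on $\partial\Omega$. We extend $\beta,\varphi$ to be constant along normals near $\partial\Omega$ and multiply by a cut-off function. The extensions are $C^{1,1}$, and $\varphi$ remains nondecreasing in $z$.

First we replace $F$ by an operator defined on all matrices:
\begin{equation}\label{Lambda}
\Lambda(r,b)=\max\{t:F(r-tI)\ge b\},\qquad(r,b)\in\Sy\times\R.
\end{equation}

\begin{Lemma}\label{normal}
The function $\Lambda$ is finite and concave, and $\Lambda(r+tI,b)=\Lambda(r,b)+t$. It has the sign of $F(r)-b$ when $b\ge0$, and tends to $-\infty$ as $b\to\infty$. Every supergradient $(a,-\theta)$ at $(r,b)$ satisfies $a\ge0$, $\tr a=1$, $\theta\ge0$ and
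\begin{equation}\label{super}
0\le a\cdot r-\Lambda(r,b)\le\theta b,\qquad a\cdot s\ge\theta(F(s)-b)^+\quad(s\in\bar\Gamma).
\end{equation}
Moreover, $\theta$ is bounded on each set $\{b\le b_1\}$, and is bounded everywhere under F5($\infty$). Under F1, $a$ is positive definite when $b>0$.
\end{Lemma}

\begin{proof}
Since $\Gamma\ne\Sy$, the set $\{t:r+tI\in\bar\Gamma\}$ is a closed half-line. On it, $t\mapsto F(r+tI)$ is continuous, concave and unbounded above, and vanishes at the endpoint. It is therefore an increasing bijection onto $[0,\infty)$, and $-\Lambda(r,b)$ is its inverse evaluated at $b^+$. The hypograph of $\Lambda$ is convex by F2. This proves the first two sentences, as well as $\tr a=1$ and $\theta\ge0$.

For $s\in\bar\Gamma$ we have
\[
0=\Lambda(s,F(s))\le\Lambda(r,b)+a\cdot(s-r)-\theta(F(s)-b).
\]
Replacing $s$ by large multiples and using $F\ge0$ gives $a\cdot s\ge0$. In particular $a\ge0$, and $a\cdot r-\Lambda=a\cdot(r-\Lambda I)\ge0$. The remaining inequalities in \eqref{super} now follow from the display, with $s=0$ and with general $s$.

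Choose $t$ with $F(tI)\ge b_1+1$. Then \eqref{super} with $s=tI$ gives $\theta\le t$ for $b\le b_1$. Under F5($\infty$), the inverse function above has bounded slope for $b>1$, uniformly in $r$. Finally, suppose $b>0$ and $a(\xi,\xi)=0$ with $\xi\ne0$. Then $r'=r-\Lambda I\in\Gamma$ and $\Lambda(r'+\xi\otimes\xi,b)\le0$. Thus $F(r'+\xi\otimes\xi)\le b=F(r')$, which F1 excludes.
\end{proof}

Consequently \eqref{eq}, including admissibility, is equivalent to $\Lambda[u]=0$, and the same holds for sub- and supersolutions. Also $\Lambda(r,b)\le a_*\cdot r$ by \eqref{half}.

\begin{Lemma}\label{barriers}
There are $u_-\in C^\infty(\bar\Omega)$ and $u_+\in C^{1,1}(\bar\Omega)$ such that $\Lambda[u_-]>0$ on $\bar\Omega$, $\Lambda[u_+]\le0$ almost everywhere, and $\cG[u_-]>0\ge\cG[u_+]$ on $\partial\Omega$.
\end{Lemma}

\begin{proof}
For small $t>0$, the function $v=\underline u+td$ satisfies $\Lambda[v]\ge c>0$ almost everywhere and $\cG[v]\ge t$. Mollify small inward translates of $v$ locally, and glue them with a fixed partition of unity. The resulting functions converge to $v$ in $C^1(\bar\Omega)$. Their Hessians at $x$ are, up to a uniform $o(1)$, averages of $D^2v$ near $x$. By Jensen's inequality, any sufficiently close approximation serves as $u_-$.

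For $u_+$ we use \eqref{infty}, where the convergence is locally uniform by Dini's theorem. If $\varphi\to\infty$, take $u_+=\bar u+t$ with $t$ large. Otherwise take $u_+=t-Nd$, with $N=\sup|\varphi(\cdot,0)|$ and $t$ large.
\end{proof}

We quote the following estimate from the uniformly elliptic theory.

\begin{Lemma}\label{EK}
Let $B_R$ be a ball, and let $u\in C^2(\bar\Omega)$ satisfy
\[
\inf_\iota\big(a_\iota\cdot D^2u-f_\iota(x)\big)=0\ \text{ in }\Omega\cap B_R,\qquad\beta\cdot Du=g\ \text{ on }\partial\Omega\cap B_R.
\]
Suppose that the $a_\iota$ are constant matrices with $L^{-1}I\le a_\iota\le I$, that $\beta\cdot Dd=1$ on $\partial\Omega$, and that $|u|_0$, $|f_\iota|_{0,1}$, $|\beta|_{1,1}$, $|g|_{1,1}$, $|d|_{2,1}$ are at most $L$ in $B_R$. Then $|u|_{2,\alpha;\Omega\cap B_{R/2}}\le C$, where $\alpha>0$ and $C$ depend only on $n,L,R$.
\end{Lemma}

This is the Evans--Krylov estimate in the form due to Safonov \cite{Sa}. It also follows from the pointwise Schauder estimates of \cite[Theorem 8.1]{CC} and \cite[Section 6]{LZ}, since freezing the $f_\iota$ at a point $x_1$ gives a concave equation $F_1(D^2u)=O(|x-x_1|)$.

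Lemma \ref{EK} applies to a solution of \eqref{smooth} in any ball where $|u|_2$ is bounded and $a\ge cI$. Indeed, along $u$ the concave operator equals the infimum of its tangent planes at the points $(M[u],B)(y)$, $y\in\Omega\cap B_R$. The functions $A(\cdot,u,Du)$ and $B(\cdot,u,Du)$ are then bounded in $C^{0,1}$, and $g=\varphi(\cdot,u)$ is bounded in $C^{1,1}$.

We now regularize the problem. For $0<h<\ep<1$, let a subscript $h$ denote mollification in all variables with an even kernel of radius $h$. Put
\begin{gather*}
\Lambda^\ep(r,b)=(1-h)\Lambda_h(r,b)+h\,a_*\cdot r,\qquad A^\ep=A_h+\ep e^zI,\qquad B^\ep=B_h,\\
\beta^\ep=\beta_h,\qquad\varphi^\ep=\varphi_h+\ep e^z,\qquad d^\ep=d_h-\sqrt h,\qquad\Omega^\ep=\{d^\ep>0\}.
\end{gather*}
Write $\Lambda^\ep[\cdot]$ and $\cG^\ep$ for the operators formed from these data. For each small $\ep$, choose $h=h(\ep)$ so small that $\Omega^\ep\subset\Omega$ has distance greater than $h$ from $\partial\Omega$ and
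\begin{equation}\label{strict}
\Lambda^\ep[u_-]>0>\Lambda^\ep[u_+]\ \text{ a.e.\ in }\Omega^\ep,\qquad\cG^\ep[u_-]>0>\cG^\ep[u_+]\ \text{ on }\partial\Omega^\ep.
\end{equation}
We normalize $\cG^\ep$ by dividing near $\partial\Omega$ by $\beta^\ep\cdot Dd^\ep$, which is bounded in $C^2$ and tends to $1$ there.

Mollification preserves the hypotheses of Section \ref{S2} on the data, with uniform constants. Averaging \eqref{super} shows that $a=\Lambda^\ep_r$ and $\theta=-\Lambda^\ep_b$ satisfy
\begin{equation}\label{superep}
-1\le a\cdot r-\Lambda^\ep\le\theta(b+1)+1,\qquad a\cdot s\ge\theta(F(s)-b-1)^+\quad(s\in\bar\Gamma).
\end{equation}
Also $a\ge ha_*$, $\tr a=1$, $\theta\ge0$ and $\Lambda^\ep\le a_*\cdot r$. By Lemma \ref{normal}, $\theta$ is uniformly bounded along bounded solutions: in case (a) because $B$ is bounded, and in case (b) by F5($\infty$). Hence \eqref{structure} holds for such solutions, with $C_0$ independent of $\ep$.

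\begin{Theorem}\label{existence}
For small $\ep$, the problem $\Lambda^\ep[u_\ep]=0$ in $\Omega^\ep$, $\cG^\ep[u_\ep]=0$ on $\partial\Omega^\ep$ has a smooth solution, and
\begin{equation}\label{uniform}
|u_\ep|+|Du_\ep|+(d^\ep)^2|D^2u_\ep|\le C_1,
\end{equation}
with $C_1$ independent of $\ep$. Along a sequence $\ep\to0$, these solutions converge uniformly to an admissible solution $u\in C^{1,1}(\Omega)\cap C^{0,1}(\bar\Omega)$ of \eqref{eq}--\eqref{bc}.
\end{Theorem}

\begin{proof}
We apply the method of continuity to
\[
\Lambda^\ep[v]=t\Lambda^\ep[u_-]\ \text{ in }\Omega^\ep,\qquad\cG^\ep[v]=t\cG^\ep[u_-]\ \text{ on }\partial\Omega^\ep,\qquad0\le t\le1.
\]
For $t=1$ the solution is $u_-$. Solutions in $C^{2,\alpha}(\bar\Omega^\ep)$ are smooth by Schauder theory. Since $A^\ep_z>0$ and $\varphi^\ep_z>0$, the linearized problem is invertible \cite[Theorem 6.31]{GT}. So the set of solvable $t$ is open.

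The same strict monotonicity and \eqref{strict} exclude a positive maximum of $u_--v$ or $v-u_+$, in the interior or on the boundary; for $u_+$ we use Bony's principle. Thus $u_-\le v\le u_+$. The right-hand sides can be absorbed into $A^\ep$ and $\varphi^\ep$, because $\Lambda^\ep(r,b)-\lambda=\Lambda^\ep(r-\lambda I,b)$. So Lemma \ref{gradient} applies. Since $a\ge ha_*$, \eqref{Ld} holds on all of $\partial\Omega^\ep$ for some $\mu=\mu(\ep)$. Theorem \ref{second} with $\rho=1$ and Lemma \ref{EK} then bound $|v|_{2,\alpha}$ independently of $t$. The set of solvable $t$ is therefore closed, and $t=0$ gives $u_\ep$.

Lemma \ref{gradient} and Theorem \ref{second} with $\rho=0$ give \eqref{uniform}. Extend the $u_\ep$ to uniformly Lipschitz functions on $\bar\Omega$. A subsequence converges uniformly to some $u\in C^{1,1}(\Omega)\cap C^{0,1}(\bar\Omega)$. Suppose $\phi$ touches $u$ strictly from above at $x\in\bar\Omega$. Then, for suitable constants $c_\ep\to0$, $\phi+c_\ep$ touches $u_\ep$ from above, relative to $\bar\Omega^\ep$, at points $x_\ep\to x$. At $x_\ep$ we have $\Lambda^\ep[\phi+c_\ep]\ge0$ if $x_\ep\in\Omega^\ep$, and $\cG^\ep[\phi+c_\ep]\ge0$ otherwise. Passing to the limit shows that $u$ is a viscosity subsolution. In the same way it is a supersolution.
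\end{proof}

The convexity of the boundary and F5$^+$(0) enter only through the next lemma.

\begin{Lemma}\label{geometry}
Let $u=\lim u_\ep$ be as above, and let $\partial\Omega$ be uniformly $(\Gamma,A,G)$-convex at $x_0$ with respect to $u$. Then there are $\mu,R>0$ such that, for all small $\ep$ in the sequence, $u_\ep$ satisfies the inequality in \eqref{Ld} on $\partial\Omega^\ep\cap B_R(x_0)$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the compact set of points $(x_0,u(x_0),p)$ with $|p|\le C_1$ and $G=0$. The matrix function
\[
s_\mu=D_pA\cdot\nu-D^2d+\mu\,\nu\otimes\nu-\mu^{-1}I
\]
increases with $\mu$. At a point of $\Sigma$, Cauchy's inequality gives $s_\mu\ge K_A+\mu_0\nu\otimes\nu-o(1)I$ as $\mu\to\infty$. So $s_\mu\in\Gamma$ for large $\mu$, by \eqref{convex}.

In case (b) we also have $F(s_\mu)\to\infty$. To see this, fix $s\in\Gamma$ and $\gamma>0$ such that, for large $\mu$, $s_\mu-\gamma I\ge s$. If $F(s_\mu)$ stayed bounded, F5$^+$(0) would give $\mathscr T\to\infty$ uniformly on the segment from $s_\mu-\gamma I$ to $s_\mu$. The increment of $F$ along this segment would then be unbounded, a contradiction.

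By compactness, there is one $\mu$ such that on all of $\Sigma$
\[
s_\mu\in\Gamma,\qquad\text{and in case (b)}\quad F(s_\mu)>B+1+|B_p\cdot\nu|.
\]
These conditions are open. For small $R$ and $\ep$ they therefore hold for the regularized data at $(x,u_\ep,Du_\ep)$, $x\in\partial\Omega^\ep\cap B_R(x_0)$. Dropping the superscript $\ep$, we obtain $a\cdot s_\mu+\theta B_p\cdot\nu\ge0$ from \eqref{superep} in both cases. Hence
\[
\cL d=\mu\,a(\nu,\nu)-\mu^{-1}-(a\cdot s_\mu+\theta B_p\cdot\nu)\le\mu\,a(\nu,\nu)-\mu^{-1}.\qedhere
\]
\end{proof}

\section{Comparison principles and uniqueness}\label{S4}

We keep the notation of Section \ref{S3}. The two comparison theorems below use neither \eqref{half} nor \eqref{infty}. For $\gamma\ge0$, call $v$ a \emph{$\gamma$-subsolution} if it satisfies the definition of a viscosity subsolution with $\Lambda[\phi]\ge\gamma$ in place of $\Lambda[\phi]\ge0$.

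We need the following case of the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Let $u,v\in C^0(\bar\Omega)$, let $\phi$ be a quadratic polynomial, and let $v(x)-u(y)-\phi(x-y)$ attain its maximum over $\bar\Omega\times\bar\Omega$ at $(\hat x,\hat y)$. Then there are matrices $X\le Y$ such that
\[
(p,X)\in\bar J^{2,+}_{\bar\Omega}v(\hat x),\qquad(p,Y)\in\bar J^{2,-}_{\bar\Omega}u(\hat y),\qquad p=D\phi(\hat x-\hat y).
\]
The viscosity inequalities hold on these closed semijets because $\Lambda$ and $G$ are continuous. The test function in the next proof is a standard one; compare \cite{CIL,JT3}.

\begin{Theorem}\label{comparison}
Let $v,u\in C^{0,1}(\bar\Omega)$ be a $\gamma$-subsolution and a viscosity supersolution respectively. If $\gamma>0$, or if $A$ is strictly increasing in $z$, then $v\le u$.
\end{Theorem}

\begin{proof}
Suppose $\max(v-u)=2\ell>0$. For small $\delta>0$, let $x_0$ maximize $v-u+2\delta d$, so that $v(x_0)>u(x_0)+\ell$. Let $\beta_0,\nu_0,\varphi_0$ be the values of $\beta,\nu,\varphi(\cdot,u)$ at $x_0$. Put
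\begin{gather*}
\tilde v=v+\delta d-|x-x_0|^4,\qquad\tilde u=u-\delta d,\\
\phi_k(\xi)=k|\xi-(\nu_0\cdot\xi)\beta_0|^2+k(\nu_0\cdot\xi)^2+\varphi_0\,\nu_0\cdot\xi.
\end{gather*}
Let $(x_k,y_k)$ maximize $\tilde v(x)-\tilde u(y)-\phi_k(x-y)$. Comparison with $(x_k,x_k)$ gives $k|x_k-y_k|\le C$, since $u$ is Lipschitz. Comparison with $(x_0,x_0)$ then gives $x_k,y_k\to x_0$ as $k\to\infty$. The vectors $p_k=D\phi_k(x_k-y_k)$ are bounded independently of $k$ and $\delta$.

If $x_0\in\partial\Omega$, then $\beta_0\cdot\nu_0=1$, and
\[
\beta_0\cdot p_k-\varphi_0=2k\,\nu_0\cdot(x_k-y_k)=2k\big(d(x_k)-d(y_k)\big)+o(1).
\]
Since $\varphi$ is nondecreasing in $z$, it follows that
\begin{align*}
G\big(x_k,v(x_k),p_k-\delta\nu_0+o(1)\big)&\le-\delta+o(1)&&\text{if }x_k\in\partial\Omega,\\
G\big(y_k,u(y_k),p_k+\delta\nu_0+o(1)\big)&\ge\delta+o(1)&&\text{if }y_k\in\partial\Omega.
\end{align*}
So for large $k$, wherever $x_0$ lies, the differential inequalities must hold at both points.

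By Lemma \ref{normal}, $\Lambda$ is Lipschitz on each set $\{b\le b_1\}$. The Crandall--Ishii lemma therefore gives $X\le Y$ with
\begin{align*}
\Lambda\big(X-A(x_0,v(x_0),p_k),B(x_0,v(x_0),p_k)\big)&\ge\gamma-C\delta-o(1),\\
\Lambda\big(Y-A(x_0,u(x_0),p_k),B(x_0,u(x_0),p_k)\big)&\le C\delta+o(1).
\end{align*}
Let $\gamma'\ge0$ be the minimum of $\lambda_{\min}(A(x,u(x)+\ell,p)-A(x,u(x),p))$ over $x\in\bar\Omega$ and $|p|\le C$. Subtracting and using monotonicity, we get $\gamma+\gamma'\le2C\delta$. By hypothesis $\gamma+\gamma'>0$, so this fails for small $\delta$.
\end{proof}

\begin{Theorem}\label{comparison2}
Let $A,B$ be independent of $z$ and let $\varphi$ be strictly increasing in $z$. If $v,u\in C^{0,1}(\bar\Omega)$ are a viscosity subsolution and supersolution respectively, then $v\le u$.
\end{Theorem}

\begin{proof}
For $0<t<1$ and any function $\phi$, define $\phi_t$ by
\[
e^{\kappa\phi_t}=e^{\kappa\phi}+te^{\kappa u_-}.
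\]
Every $C^2$ function touching $v_t$ from above is locally of the form $\phi_t$, where $\phi$ touches $v$ from above. At the contact point put $s=te^{\kappa(u_--v_t)}$, so that $s<1$ and $ct\le s\le Ct$. With $W[\phi]=D^2\phi+\kappa D\phi\otimes D\phi$, differentiation gives
\[
D\phi_t=(1-s)D\phi+sDu_-,\qquad W[\phi_t]=(1-s)W[\phi]+sW[u_-].
\]
By \eqref{reg}, the matrix function $A+\kappa p\otimes p$ is convex in $p$. Hence $M[\phi_t]\ge(1-s)M[\phi]+sM[u_-]$. As $B$ is convex in $p$, the concavity and monotonicity of $\Lambda$ give
\[
\Lambda[\phi_t]\ge(1-s)\Lambda[\phi]+s\Lambda[u_-].
\]

Fix $\ell>0$. If $\Lambda[\phi]\ge0$, then $\Lambda[\phi_t-\ell]\ge ct$. If instead the contact point is on $\partial\Omega$ and $\cG[\phi]\ge0$, then
\[
\beta\cdot D\phi_t\ge\varphi(\cdot,v)-Ct\ge\varphi(\cdot,v_t-\ell)
\]
for $t\le t_0(\ell)$, because $v_t\to v$ uniformly and $\varphi$ is strictly increasing. Thus $v_t-\ell$ is a $ct$-subsolution. Theorem \ref{comparison} gives $v\le v_t\le u+\ell$, and $\ell$ is arbitrary.
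\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is Theorem \ref{existence}. Assertion (ii) follows from Theorems \ref{comparison} and \ref{comparison2}.

For (iii), take $R$ from Lemma \ref{geometry}, and choose $\chi$ supported in $B_R(x_0)$ with $\chi=1$ on $B_{R/2}(x_0)$. Theorem \ref{second} gives $|D^2u_\ep|\le C$ in $\Omega^\ep\cap B_{R/2}(x_0)$, uniformly in $\ep$. Since the $\Omega^\ep$ exhaust $\Omega$, the bound passes to $u$.

For (iv), consider this ball, or any ball compactly contained in $\Omega$. There the arguments of $\Lambda^\ep$ along $u_\ep$ stay in a fixed compact subset of $\Sy\times(0,\infty)$. The supergradients of $\Lambda$ over a slightly larger compact set form a compact set. So Lemma \ref{normal} gives $\Lambda^\ep_r\ge cI$ along $u_\ep$, with $c$ independent of small $\ep$. Lemma \ref{EK} bounds $u_\ep$ in $C^{2,\alpha}$ on the concentric ball of half the radius, and this bound also passes to $u$.
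\end{proof}

\begin{remark}\label{examples}
Neither \eqref{half} nor \eqref{infty} can be omitted. In both examples $\Omega$ is the unit disc, $B=0$, and $\varphi$ is strictly increasing in $z$.

For \eqref{half}, take $F=r_{11}$ on $\Gamma=\{r_{11}>0\}$ and $A=(|p|^2-1)I$. Choose a smooth $\chi(x_2)$ with $|\chi|\le1$, equal to $1$ near $0$ and to $-1$ for $|x_2|\ge1/2$. Put $\beta=(-x_1,x_2\chi)$ and $\varphi=z+|x_2|(1-\chi)$. All other hypotheses hold, with $\underline u=-2$ and $\bar u=x_2$. The function $u=-|x_2|$ solves the problem classically where $x_2\ne0$. On $\{x_2=0\}$ it has no test functions from below. A test function from above satisfies $\phi_{11}\ge0$ and $|D\phi|\le1$ at interior points, and $\cG[\phi]\ge0$ at $(\pm1,0)$. So $u$ is a viscosity solution. By Theorem \ref{comparison2} it is the only Lipschitz one, and it is not $C^1$.

For \eqref{infty}, take $F=\tr r$ on $\{\tr r>0\}$, $A=|p|^2I$, $\beta=\nu$ and $\varphi=\arctan z-3$, with $\underline u=|x|^2/4$ and $\bar u=0$. If $u$ were a solution, $e^{-2u}$ would be harmonic, so $u$ would attain its minimum on $\partial\Omega$. There $\phi=\min u-d+td^2$ touches $u$ locally from below. But $\cG[\phi]>0$, and $\cF[\phi]>0$ for large $t$, a contradiction.
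\end{remark}

\end{document}
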